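\documentclass{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newproof{pf}{Proof}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{Blaschke condition and the construction of infinitesimal operators with non-summable eigenvector expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.M.~Sklyar and V.~Marchenko constructed generators of $C_0$-groups whose eigenvectors are complete and minimal but do not form a basis. We determine when such eigenvectors can fail to be even a summation basis. For every regular growth rate of the group and every discrete sequence of simple imaginary eigenvalues, the answer is given by a condition of Blaschke type. If it holds, one summation method works for all such groups on all Banach spaces. If it fails, there is a generator on a Hilbert space, with compact resolvent, for which a nonzero vector has zero eigenvector expansion. We also find a necessary and sufficient condition for generation on the original spaces of Sklyar and Marchenko.
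\end{abstract}
\end{frontmatter}

\section{Introduction}

The Blaschke condition is one of the oldest links between function theory and completeness problems. For distinct positive numbers $\zeta_n\to\infty$ it reads $\sum_n 1/\zeta_n<\infty$. It holds exactly when the $\zeta_n$ are zeros of a nonzero bounded analytic function in the right half-plane and, by the M\"untz--Sz\'asz theorem, exactly when the functions $e^{-\zeta_n\xi}$ are incomplete in $L_2(0,\infty)$. We show that a weighted form of this condition governs eigenvector expansions for generators of $C_0$-groups.

All spaces below are complex. Let $\{e_n\}_{n=1}^\infty$ be a complete minimal family in a Banach space $X$, with biorthogonal functionals $e_n^*$. We call it a \emph{summation basis} if, for some matrix $(a_{mn})$ with finitely many nonzero entries in each row,
\begin{equation}\label{sum}
x=\lim_{m\to\infty}\sum_n a_{mn}e_n^*(x)e_n,\qquad x\in X.
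\end{equation}
Schauder bases and bases with parentheses are summation bases. At the opposite extreme, all the $e_n^*$ may vanish on some $x\ne0$. Then no procedure recovers vectors from their expansions.

By results of G.Q.~Xu, S.P.~Yung and H.~Zwart \cite{Xu,Zwart}, a complete family of normalized eigenvectors of a group generator on a Hilbert space is a Riesz basis if the eigenvalues are uniformly separated. Without separation the situation changes. Let $\Delta c_n=c_n-c_{n-1}$, where sequences are extended by zero to $n\le0$, and let $\ell_p(\Delta^k)$ be the space of sequences with finite norm $\|\Delta^kc\|_{\ell_p}$. Up to the natural isomorphism, these are the spaces $\ell_{p,k}(\{e_n\})$ of \cite{SM} and, for $p=2$, the spaces $H_k(\{e_n\})$.

\begin{thm}[\cite{SM}]\label{old}
Let $1<p<\infty$, $k\in\mathbb N$, and let the real sequence $f$ belong to the class $\mathcal S_k$, i.e. $f(n)\to+\infty$ and $\Delta^jf(n)=O(n^{-j})$ for $1\le j\le k$. Then multiplication by $if(n)$ generates a $C_0$-group on $\ell_p(\Delta^k)$. Its eigenvectors are complete and minimal but do not form a basis.
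\end{thm}

Later it was shown that no grouping of these eigenvectors is a Schauder decomposition \cite{SM2}, and sharp polynomial bounds for such groups were obtained in \cite{SMP}.

Our aim is to replace ``not a basis'' by ``not a summation basis'', and the class $\mathcal S_k$ by a necessary and sufficient condition. Throughout, $\{\mu_n\}_{n=1}^\infty$ is a sequence of distinct real numbers with $|\mu_n|\to\infty$, and $\omega:[0,\infty)\to(0,\infty)$ is continuous and nonincreasing. We consider groups such that, for some $M$,
\begin{equation}\label{growth}
\|T(t)\|\le Me^{|t|\omega(|t|)},\qquad t\in\R.
\end{equation}
We call $\omega$ \emph{regular} if $t^\beta\omega(t)$ is nondecreasing for large $t$, for some $\beta\in(0,\frac12)$. Constants and negative powers of $\ln(e+t)$ are regular. Put
$$\Omega(u)=\frac2\pi\int_1^u\frac{\omega(t)}t\,dt,\qquad U(x)=\inf\{u\ge1:\ \Omega(u)\ge x\},$$
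where $\inf\emptyset=\infty$ and $1/\infty=0$. Our condition is
\begin{equation}\label{B}
\sum_{n=1}^\infty\frac1{U(|\mu_n|-b)}<\infty\qquad\text{for every } b>0.
\end{equation}

The main result is the following. \emph{For regular $\omega$, condition \eqref{B} is necessary and sufficient for every complete family of eigenvectors, with eigenvalues $i\mu_n$, of a generator of a group obeying \eqref{growth} to be a summation basis.} If \eqref{B} fails, we construct a generator on a Hilbert space with compact resolvent and with a nonzero vector whose expansion is zero (Theorem~\ref{constr}). If \eqref{B} holds, one matrix serves all Banach spaces, and regularity is not needed (Theorem~\ref{summ}).

When the growth of the group is not prescribed, the construction is possible if and only if $\liminf|\mu_n|/\ln n<\infty$, the $\mu_n$ being ordered by modulus (Corollary~\ref{cor}). This includes every sequence from $\mathcal S_k$ with distinct terms and involves no condition on differences. We also find the exact hypothesis for Theorem~\ref{old} on its own spaces (Theorem~\ref{exact}). Those spaces carry only polynomially bounded groups of this kind, so the stronger conclusion requires new ones.

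Complete compact operators without spectral synthesis go back to H.~Hamburger \cite{Ham}, N.K.~Nikolskii \cite{Nik} and A.S.~Markus \cite{Mar}; see \cite{BBBY} for later work. Here both the eigenvalues and the growth of the group are prescribed. If $\Omega$ is bounded, \eqref{B} is automatic, and summability belongs to the classical theory of non-quasianalytic groups \cite{LM}. The integral $\Omega$, with the constant $\pi/2$, occurs in I.I.~Hirschman's theorem on zeros of quasianalytic functions \cite{Hir}. The obstruction in Theorem~\ref{constr} is related to primary ideals at infinity in Beurling algebras \cite{Vre,Hed}. From that subject we borrow the use of the Carleman transform together with an estimate in the spirit of Levinson's log-log theorem.

\section{Auxiliary constructions and preliminary results}

\subsection{Spaces $\mathcal H_a(\{\zeta_n\})$}

Fix $a>0$ and distinct positive numbers $\zeta_n$, $n\in\mathbb N$. Assume that along some set $N_0$ of indices $\zeta_n\to\infty$ and $\sum_{n\in N_0}1/\zeta_n=\infty$. Let $\Pi=\{\Re\zeta>0\}$. For finite $G\subset\mathbb N$ and $\zeta\in\overline\Pi\setminus\{0\}$ put
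$$\alpha(G)=\sum_{n\in G}\frac2{\zeta_n},\qquad B_G(\zeta)=\prod_{n\in G}\frac{\zeta_n-\zeta}{\zeta_n+\zeta},\qquad \Lambda(\zeta)=|\zeta|\ln\cot\frac{|\arg\zeta|}2 .$$
Then
\begin{equation}\label{bl}
|1-B_G(\zeta)|\le\alpha(G)|\zeta|,\qquad \Re\zeta\le\Lambda(\zeta),\qquad |B_G(\zeta)|\ge e^{-\alpha(G)\Lambda(\zeta)}.
\end{equation}
The first inequality follows by telescoping, and the second from the identity $\Lambda(\rho e^{i\varphi})=\rho\operatorname{artanh}\cos\varphi$. For the third, note that minus the logarithm of the modulus of the $n$th factor equals $\operatorname{artanh}(\lambda\cos\varphi)$, where $\lambda=2\rho\zeta_n/(\rho^2+\zeta_n^2)\le\min\{1,2\rho/\zeta_n\}$. By convexity this is at most $\lambda\operatorname{artanh}\cos\varphi$.

Choose $r\in\{1,2\}$ so that, with $r_j=r4^j$, the finite sets $E_j=\{n\in N_0:r_j\le\zeta_n<2r_j\}$, $j\ge1$, satisfy $\sum_j\alpha(E_j)=\infty$. There are subsets $F_j\subset E_j$ such that
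\begin{equation}\label{blocks}
\alpha(F_j)\le a,\qquad\alpha(F_j)\to0,\qquad\sum_j\alpha(F_j)=\infty .
\end{equation}
Indeed, put $l_j=\min\{a,\alpha(E_j)\}$ and $d_j=l_j/(1+l_1+\dots+l_j)$. Then $d_j\to0$, and $\sum d_j=\infty$ by the Abel--Dini theorem. A maximal subset with $\alpha(F_j)\le d_j$ has $\alpha(F_j)\ge d_j-2/r_j$. Let $F=\bigcup_jF_j$.

With a finite formal sum $x=\sum c_ne_n$ we associate the functions
$$g_j(\xi)=\sum_{n\in F_j}c_ne^{-\zeta_n\xi},\qquad g=\sum_jg_j,\qquad h_j(\xi)=g_j(a+\xi),\qquad \xi>0.$$
The Hilbert space $\mathcal H_a=\mathcal H_a(\{\zeta_n\})$ is the completion of the finite sums in the norm
\begin{equation}\label{norm}
\|x\|^2=\int_0^a|g|^2d\xi+\sum_{j=1}^\infty4^j\|h_j\|_2^2+\sum_{n\notin F}|c_n|^2,
\end{equation}
where $\|\cdot\|_2$ is the norm of $L_2(0,\infty)$. Note that $\sum_j\|h_j\|_2\le\|x\|$, and hence $\|g\|_2\le2\|x\|$.

A contour $\Gamma=\{e^{s\pm i\vartheta(s)}:s\in\R\}$ is called \emph{admissible} if $\vartheta:\R\to(0,\frac\pi2]$ is continuous, nondecreasing, and equal to $\frac\pi2$ for large $s$. On each half of $\Gamma$ both polar coordinates are monotone, and the arc length is at most $|d\rho|+\rho|d\varphi|$. So each half has length at most $7R$ inside any disc of radius $R$ centred at a point $iy$ (consider $|y|\le2R$ and $|y|>2R$ separately). By Carleson's embedding theorem \cite[Chapter II]{Gar}, there is an absolute constant $C$ such that
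\begin{equation}\label{carl}
\|Y\|_{L_2(\Gamma)}\le C\|Y\|_{L_2(i\R)}
\end{equation}
for all $Y$ in the Hardy space $H^2(\Pi)$ and all admissible $\Gamma$.

\begin{prop}\label{space}
Let $\Phi$ be bounded and continuous on $\overline\Pi\setminus\{0\}$ and analytic in $\Pi$, and let $M_\Phi e_n=\Phi(\zeta_n)e_n$.
\begin{enumerate}
\item The family $\{e_n\}$ is complete and minimal in $\mathcal H_a$, and there is $x\ne0$ with $e_n^*(x)=0$ for all $n$.
\item $M_\Phi$ extends to a bounded operator on $\mathcal H_a$. For every admissible $\Gamma$ we have $\|M_\Phi\|\le C\sup_\Gamma|\Phi|e^{2a\Lambda}$, with an absolute constant $C$.
\item If $\Phi$ extends continuously to $0$, tends to zero at infinity, and $\Phi(\zeta_n)\to0$, then $M_\Phi$ is compact.
\end{enumerate}
\end{prop}

\begin{pf}
For any finite sum $h=\sum b_ne^{-\zeta_n\xi}$ we write
$$h^\Phi=\sum\Phi(\zeta_n)b_ne^{-\zeta_n\xi},\qquad\widehat h(\zeta)=\sum\frac{b_n}{\zeta-\zeta_n}.$$
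On $i\R$ we have $\widehat h(\zeta)=-\int_0^\infty he^{\zeta\xi}d\xi$, so $\|\widehat h\|_{L_2(i\R)}=\sqrt{2\pi}\|h\|_2$.

\textit{1.} Completeness holds by definition. Each functional $e_n^*(x)=c_n$ is bounded by \eqref{norm}, since the exponentials of a block $F_j$ are finitely many and linearly independent.

To find $x$ we use contour integrals of $1/B_G$, a device from the theory of M\"untz polynomials \cite{New}. Let $\eta=a/36$. For large $m$, \eqref{blocks} provides a finite set $G\subset\bigcup_{j\ge m}F_j$ with $\eta/2\le\alpha(G)\le\eta$. Let $x_m$ be the finite sum supported on $G$ for which
$$\widehat g(\zeta)=\frac1\zeta\Bigl(1-\frac1{B_G(\zeta)}\Bigr).$$
Then $\int_0^\infty g\,d\xi=-\widehat g(0)=\alpha(G)\ge\eta/2$. Also $|\widehat g(iy)|\le\min\{\eta,2/|y|\}$, so $\|g\|_2$ is bounded independently of $m$.

The circle $|\zeta-\frac32r_j|=\frac34r_j$ encloses exactly the poles with $n\in G\cap F_j$. On it $\frac34r_j\le\Re\zeta\le|\zeta|\le\frac94r_j$, and $|\zeta-\zeta_n|\ge\zeta_n/8$ for all $n\in F$. Therefore
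$$\frac1{|B_G(\zeta)|}\le\prod_{n\in G}\Bigl(1+\frac{36r_j}{\zeta_n}\Bigr)\le e^{ar_j/2}.$$
Integration of $\widehat g(\zeta)e^{-\zeta\xi}$ over this circle gives
$$|g_j(\xi)|\le2e^{ar_j/2-3r_j\xi/4}\le2e^{-r_j\xi/4},\qquad\xi\ge a.$$
Hence $\sup_m\|x_m\|<\infty$. Since $g_j=0$ for $j<m$, we also have $\int_a^\infty|g|\,d\xi\to0$ as $m\to\infty$. Let $x$ be the weak limit of a subsequence of $\{x_m\}$. All the $e_n^*$ vanish at $x$, whereas the bounded functional $\int_0^ag\,d\xi$ takes at $x$ a value not less than $\eta/2$.

\textit{2.} Let $K=\sup_\Gamma|\Phi|e^{2a\Lambda}$. For $y\in C_c^\infty(0,\infty)$ put $Y(\zeta)=\int_0^\infty ye^{-\zeta\xi}d\xi$. The domain $\{e^{s+i\varphi}:|\varphi|<\vartheta(s)\}$ contains all the $\zeta_n$, and $\Phi\widehat hY=O(|\zeta|^{-2})$ at infinity. By the residue theorem,
$$\int_0^\infty h^\Phi y\,d\xi=\sum b_n\Phi(\zeta_n)Y(\zeta_n)=\frac1{2\pi i}\int_\Gamma\Phi\,\widehat h\,Y\,d\zeta .$$
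Using \eqref{carl} for the given $\Gamma$, and Plancherel's theorem for $\vartheta\equiv\frac\pi2$, we obtain
\begin{equation}\label{two}
\|h^\Phi\|_2\le CK\|e^{-2a\Lambda}\widehat h\|_{L_2(\Gamma)},\qquad\|h^\Phi\|_2\le\|\Phi\|_\infty\|h\|_2 .
\end{equation}
Now let $x$ be a finite sum. Since $B_{F_j}\widehat h_j\in H^2(\Pi)$, it follows from \eqref{bl}, \eqref{blocks} and \eqref{carl} that
$$\|e^{-a\Lambda}\widehat h_j\|_{L_2(\Gamma)}\le\|B_{F_j}\widehat h_j\|_{L_2(\Gamma)}\le C\|h_j\|_2.$$
In particular $\|h_j^\Phi\|_2\le CK\|h_j\|_2$. Next,
$$e^{-a\zeta}\widehat g(\zeta)=-\int_0^ag(a-\xi)e^{-\zeta\xi}d\xi+\sum_j\widehat h_j(\zeta),$$
as one checks on each exponential. The integral belongs to $H^2(\Pi)$, and $|e^{a\zeta}|\le e^{a\Lambda}$. Thus $\|e^{-2a\Lambda}\widehat g\|_{L_2(\Gamma)}\le C\|x\|$, and $\|g^\Phi\|_2\le CK\|x\|$. Finally, $|\Phi(\zeta_n)|\le K$ by the maximum principle for bounded functions. We have estimated all three terms of \eqref{norm} for $M_\Phi x$. The choice $\vartheta\equiv\frac\pi2$ gives $\|M_\Phi\|\le C\|\Phi\|_\infty<\infty$.

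\textit{3.} The $e_n$ with $n\notin F$ form an orthonormal basis of an orthogonal summand, on which $M_\Phi$ is compact. Consider the other summand. The function $\Phi$ is a uniform limit of polynomials in $\Phi_0=(1+\zeta)^{-1}$ without constant term, so it suffices to treat $\Phi_0$. We have $g^{\Phi_0}(\xi)=\int_\xi^\infty e^{\xi-u}g(u)\,du$, and this is a Hilbert--Schmidt map from $L_2(0,\infty)$ to $L_2(0,a)$. In the computation of $h_j^{\Phi_0}$ we may replace $\Phi_0$ by $(1-B_{F_j})\Phi_0$. By \eqref{bl} and \eqref{two}, the finite rank maps $h_j\mapsto h_j^{\Phi_0}$ then have norms at most $\alpha(F_j)\to0$. Compactness follows. \hfill$\Box$
\end{pf}

\subsection{Mappings of a strip}

Let $S=\{\sigma=s+i\varphi:|\varphi|<\frac\pi2\}$. For a bounded continuous function $\theta:\R\to(0,\infty)$ we define an analytic function in $S$ by
$$\Psi_\theta(\sigma)=\frac1\pi\int_\R\theta(y)\bigl(\tanh(\sigma-y)+\tanh y\bigr)dy .$$

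\begin{prop}\label{strip}
The function $\Psi=\Psi_\theta$ has the following properties.
\begin{enumerate}
\item $\Im\Psi$ is bounded, has the sign of $\varphi$, and extends continuously to $\overline S$ with values $\pm\theta(s)$ at $s\pm i\frac\pi2$.
\item On $\R$ the function $\Psi$ is real, $\Psi(0)=0$, $\Psi'>0$, and $|\Psi(s)-\frac2\pi\int_0^s\theta|\le\|\theta\|_\infty$.
\item $|\Psi'|\le\|\theta\|_\infty$ for $|\varphi|\le\frac\pi4$. If $\theta$ has a bounded Lipschitz derivative, then $\Psi'$ is bounded in $S$.
\end{enumerate}
\end{prop}

\begin{pf}
\textit{1.} We have
\begin{equation}\label{im}
\Im\Psi(s+i\varphi)=\frac1\pi\int_\R\frac{\theta(s-x)\sin2\varphi}{\cosh2x+\cos2\varphi}\,dx .
\end{equation}
The kernel has mass $2\varphi/\pi$ and concentrates at $x=0$ as $\varphi\to\pm\frac\pi2$.

\textit{2.} Replace $\tanh$ by $\operatorname{sign}$ in the definition. The error is at most $\frac{4\ln2}\pi\|\theta\|_\infty$. Positivity of the derivative follows from
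$$\Psi'(s+i\varphi)=\frac1\pi\int_\R\frac{\theta(s-x)}{\cosh^2(x+i\varphi)}\,dx.$$

\textit{3.} For $|\varphi|\le\frac\pi4$ use $|\cosh(x+i\varphi)|^2\ge\frac12\cosh2x$. For the second claim write $\theta(s-x)=\theta(s)-x\theta'(s)+O(x^2)$. The integrals of $1$ and $x$ against $\cosh^{-2}(x+i\varphi)$ equal $2$ and $-2i\varphi$. The remainder is controlled by $|\cosh(x+i\varphi)|\ge|\sinh x|$. \hfill$\Box$
\end{pf}

\section{The construction of infinitesimal operators with non-summable expansions on Hilbert spaces}

\begin{thm}\label{constr}
Let $\omega$ be regular and let \eqref{B} fail. Then there is a $C_0$-group on a separable Hilbert space which satisfies \eqref{growth} and whose generator $A$ has the following properties.
\begin{enumerate}
\item The resolvent of $A$ is compact, and the spectrum of $A$ consists exactly of the algebraically simple eigenvalues $i\mu_n$.
\item The corresponding eigenvectors $e_n$ are complete and minimal.
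\item There is $x\ne0$ such that $e_n^*(x)=0$ for all $n$.
\end{enumerate}
In particular, $\{e_n\}$ is not a summation basis, and the nonzero invariant subspace $\bigcap_n\ker e_n^*$ contains no eigenvector.
\end{thm}

\begin{pf}
A bounded change of $\Omega$ does not affect \eqref{B}. Replacing $\omega(t)$ by the smaller function $\omega(\max\{t,t_0\})$, we may therefore assume that $t^\beta\omega(t)$ is nondecreasing on $(0,\infty)$. Reversing time if necessary, we may also assume that $\sum_{\mu_n>0}1/U(\mu_n-b)=\infty$ for some $b$. This forces $\Omega$ to be unbounded.

\textit{Step 1: the choice of $\theta$.} Put $v(t)=t\omega(t)$. Since $v(t)/t^{1-\beta}$ is nondecreasing, $v$ is an increasing homeomorphism of $(0,\infty)$. Define
$$\tau(s)=v^{-1}(e^s),\qquad q(s)=\omega(\tau(s))=\frac{e^s}{\tau(s)},\qquad\varepsilon=\frac\beta{1-\beta}\in(0,1).$$
The function $q$ is nonincreasing and at most $\omega(0)$, while $e^{\varepsilon s}q=(v(\tau)/\tau^{1-\beta})^{1+\varepsilon}$ is nondecreasing. So $q$ is Lipschitz and $-\varepsilon q\le q'\le0$ a.e. With $\delta=1-\varepsilon$ put
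$$\theta(s)=\delta\int_0^\infty q(s+x)e^{-\delta x}dx .$$
Then
$$\delta q\le\theta\le q,\qquad\theta'=\delta(\theta-q)\le0,\qquad\theta''=\delta(\theta'-q')\le\delta\varepsilon q\le\varepsilon\theta\quad\text{a.e.},$$
and $\theta'$ is bounded and Lipschitz.

Let $\Psi=\Psi_\theta$ and $\gamma(\varphi)=\sin(\sqrt\varepsilon\,\varphi)/\sin(\sqrt\varepsilon\,\pi/2)$. The function $\theta(s)\gamma(\varphi)$ is bounded and superharmonic for $0<\varphi<\frac\pi2$, and has the same boundary values there as $\Im\Psi$. By the maximum principle and symmetry,
\begin{equation}\label{upper}
|\Im\Psi(s+i\varphi)|\le q(s)\gamma(|\varphi|).
\end{equation}
Differentiating $s=\ln\tau+\ln q$ we get $q=q\tau'/\tau+q'$. Together with $\theta=q+\theta'/\delta$ this gives
$$\int_0^s\theta=\int_{\tau(0)}^{\tau(s)}\frac{\omega(t)}t\,dt+O(1).$$
As $\tau(s)\ge e^s/\omega(0)$, Proposition~\ref{strip} yields a constant $b_1$ with $\Psi(s)\ge\Omega(e^s)-b_1$ for $s\ge0$.

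\textit{Step 2: the space.} Put $\psi(\zeta)=\Psi(\ln\zeta)+b+b_1$. Since $\Omega$ is unbounded and $\theta(s)\ge\theta(0)$ for $s\le0$, the function $\psi$ maps $(0,\infty)$ increasingly onto $\R$. Since $\Psi'$ is bounded, $\psi$ is continuous on $\overline\Pi\setminus\{0\}$, and $|\psi(\zeta)|\to\infty$ as $\zeta\to0$ or $\zeta\to\infty$ there.

Define $\zeta_n>0$ by $\psi(\zeta_n)=\mu_n$. Along $N_0=\{n:\mu_n>0\}$ we have $\zeta_n\to\infty$, and eventually $\Omega(\zeta_n)\le\mu_n-b$, that is, $\zeta_n\le U(\mu_n-b)$. Thus $\sum_{n\in N_0}1/\zeta_n=\infty$.

The function $\gamma$ increases from $0$ to $1$ on $[0,\frac\pi2]$. Its derivative is positive at both endpoints, because $\varepsilon<1$. Hence we can choose $a>0$ so small that
\begin{equation}\label{a}
2a\ln\cot\frac\varphi2\le\frac12\ln\frac1{\gamma(\varphi)},\qquad0<\varphi\le\frac\pi2.
\end{equation}
On $\mathcal H_a(\{\zeta_n\})$ we define $T(t)=M_{\exp(it\psi)}$, so that $T(t)e_n=e^{it\mu_n}e_n$.

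\textit{Step 3: the growth.} For $t\ne0$ take the admissible contour determined by
$$\gamma(\vartheta(s))=\min\{1,\tau(s)/|t|\},$$
and let $\zeta=e^{s\pm i\vartheta(s)}$. If $\tau(s)\ge|t|$, then $\Lambda(\zeta)=0$ and $|t\Im\psi(\zeta)|\le|t|\omega(\tau(s))\le v(|t|)$. If $\tau=\tau(s)<|t|$, then \eqref{upper} and \eqref{a} give
$$|t\Im\psi(\zeta)|+2a\Lambda(\zeta)\le e^s\Bigl(1+\frac12\ln\frac{|t|}\tau\Bigr)\le v(\tau)\Bigl(\frac{|t|}\tau\Bigr)^{1/2}\le v(|t|).$$
By Proposition~\ref{space}, $\|T(t)\|\le Ce^{v(|t|)}$, which is \eqref{growth}. The group law and strong continuity hold on finite sums, and hence on $\mathcal H_a$.

\textit{Step 4: the generator.} We have $Ae_n=i\mu_ne_n$, and the first part of Proposition~\ref{space} gives properties 2 and 3. For $\lambda>\omega(0)$ the operator $(\lambda-A)^{-1}$ equals $M_\Phi$ with $\Phi=(\lambda-i\psi)^{-1}$, since the two agree on every $e_n$. It is compact by the third part of that proposition. The Riesz projection at a point $\nu$ of the spectrum fixes $e_n$ if $\nu=i\mu_n$, and annihilates $e_n$ otherwise. By completeness, $\nu=i\mu_n$ for some $n$ and the projection has rank one. \hfill$\Box$
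\end{pf}

\section{Infinitesimal operators on Banach spaces}

\subsection{Summability of eigenvector expansions}

\begin{thm}\label{summ}
Let \eqref{B} hold. Then there is a matrix $(a_{mn})$ with finite rows, depending only on $\omega$ and $\{\mu_n\}$, with the following property. Let $A$ generate a $C_0$-group satisfying \eqref{growth} on a Banach space $X$, and let $\{e_n\}$ be a complete family of eigenvectors, $Ae_n=i\mu_ne_n$. Then $\{e_n\}$ is minimal and \eqref{sum} holds. Moreover, every closed subspace invariant under the group is spanned by the $e_n$ which it contains.
\end{thm}

\begin{pf}
Put $w(t)=(1+|t|)e^{|t|\omega(|t|)}$. Let $\mathcal E_j$ be the set of finite sums $g(t)=\sum_{n\ge j}c_ne^{i\mu_nt}$ with $|g|\le w$ on $\R$. The main point is to prove that
\begin{equation}\label{tail}
\lim_{j\to\infty}\ \sup_{g\in\mathcal E_j}\Bigl|\int_\R gy\,dt\Bigr|=0\qquad\text{whenever } wy\in L_1(\R).
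\end{equation}

\textit{Step 1: the Carleman transform.} For $g\in\mathcal E_j$ let $R_g(z)=\sum c_n/(z-\mu_n)$. This function equals $i\int_0^\infty ge^{-izt}dt$ for $\Im z<0$ and $-i\int_{-\infty}^0ge^{-izt}dt$ for $\Im z>0$. Hence
\begin{equation}\label{L}
|R_g(z)|\le L(|\Im z|),\qquad L(y)=\int_0^\infty w(t)e^{-yt}dt.
\end{equation}
The function $L$ is finite and continuous for $y>\inf\omega$, and tends to zero at infinity.

Let $J(u)=\int_0^u(\omega(t)-\omega(u))\,dt$. This function is continuous and nondecreasing, and $t(\omega(t)-\omega(u))\le J(u)$ for all $t\ge0$. Also $\int_1^\infty J(u)u^{-2}du<\infty$, because the integrand is the derivative of $-u^{-1}\int_0^u\omega$. Put $D=5(\omega(0)+1)$ and
$$\theta_0(s)=\omega(e^s)+De^{-s},\qquad l(s)=\ln2+2s+J(e^s),\qquad s\ge0.$$
With $u=e^s$ we obtain
\begin{equation}\label{l}
L(\theta_0(s))\le e^{J(u)}\int_0^\infty(1+t)e^{-t/u}dt\le e^{l(s)},
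\end{equation}
and the constant $K=\frac1\pi\int_\R l(|s|)\,ds/\cosh s$ is finite.

\textit{Step 2: an estimate in the strip.} For $c>\pi$ let $\theta_c(s)=\theta_0((|s|-c)_+)$ and $\Psi_c=\Psi_{\theta_c}$. By Proposition~\ref{strip}, $|\Psi_c(s)|\le\Omega(e^{|s|})+b$ on $\R$ for some $b=b(c)$. The equation $\Psi_c(\sigma)=\mu_n$ has at most one root $s_n$ in $S$, and this root is real and simple. Indices for which there is no root are omitted in this step. Since $e^{|s_n|}\ge U(|\mu_n|-b)$, condition \eqref{B} gives
\begin{equation}\label{sn}
\sum_ne^{-|s_n|}<\infty .
\end{equation}
For $g\in\mathcal E_j$ consider the function, analytic in $S$,
$$G(\sigma)=R_g(\Psi_c(\sigma))\prod_{n:\,c_n\ne0}\tanh\frac{\sigma-s_n}2 .$$
Each factor of the product has modulus less than one in $S$. Let $P_c\ge0$ be the Poisson integral in $S$ of the function $l((|s|-c)_+)$ placed on both boundary lines. By \eqref{L} and \eqref{l}, the upper limit of $\ln|G|-P_c$ at every finite boundary point is nonpositive.

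To control the growth of $G$, note that $\theta_c(s)\ge e^{-|s|}$. By \eqref{im}, $|\Im\Psi_c(s+i\varphi)|$ is at least a positive constant times $|\varphi|e^{-|s|}$. As $|R_g(z)|\le\sum|c_n|/|\Im z|$, we get $\ln|G|\le C_g+|s|+\ln(1/|\varphi|)$. Averaging over discs of radius $\frac12$ when $|\varphi|\le1$ improves this to $\ln|G|\le C_g'+|s|$. The Phragm\'en--Lindel\"of principle now gives $\ln|G|\le P_c$ in $S$.

For real $s_0$ with $|s_0|\le c$ we have $(|s|-c)_+\le|s-s_0|$, whence
$$P_c(s_0)=\frac1\pi\int_\R\frac{l((|s|-c)_+)}{\cosh(s-s_0)}\,ds\le K.$$
By Harnack's inequality, $P_c\le3K$ on $Q_c=\{|s|\le c,\ |\varphi|\le\frac\pi4\}$. By \eqref{sn}, there is $j(c)$ such that $\prod_{n\ge j(c)}|\tanh\frac{\sigma-s_n}2|\ge\frac12$ on $Q_c$. Thus $|R_g|\le2e^{3K}$ on $\Psi_c(Q_c)$ for all $g\in\mathcal E_{j(c)}$. This bound does not depend on $c$.

\textit{Step 3: proof of \eqref{tail}.} On the horizontal sides of $Q_c$, formula \eqref{im} gives
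$$|\Im\Psi_c|\ge\frac D\pi\int_0^1\frac{dx}{\cosh2x}>\frac D5 .$$
On the vertical sides, Proposition~\ref{strip} gives $|\Re\Psi_c|\ge x_c:=(\frac{2c}\pi-2)\theta_0(0)$. The rectangle $|\Re z|<x_c$, $|\Im z|<D/5$ contains $\Psi_c(0)$ and misses $\Psi_c(\partial Q_c)$, so it lies in $\Psi_c(Q_c)$. For $|\Im z|\ge D/5$ we have $|R_g(z)|\le2$ by \eqref{L}. Consequently
$$|R_g(z)|\le2e^{3K}\qquad\text{for }|\Re z|<x_c,\quad g\in\mathcal E_{j(c)},$$
and $x_c\to\infty$ as $c\to\infty$.

Take any $g_j\in\mathcal E_j$. Every subsequence has a further subsequence along which $g_j/w$ converges weak$^*$ in $L_\infty(\R)$ to some $g/w$, and $R_{g_j}$ converges locally uniformly to a bounded entire function. By Liouville's theorem and \eqref{L}, this function is zero. So the Laplace transforms of $g$ on both half-lines vanish for $|\Im z|>\omega(0)$, and $g=0$. This proves \eqref{tail}.

\textit{Step 4: the matrix.} By \eqref{tail}, there is $j_m$ such that $|m\int_0^{1/m}g\,dt|\le1/m$ for all $g\in\mathcal E_{j_m}$. The functions $g/w$ belong to $C_0(\R)$. The Hahn--Banach and Riesz theorems therefore give a measure $\rho_m$ with $\int w\,d|\rho_m|\le1/m$ such that
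$$a_{mn}:=m\int_0^{1/m}e^{i\mu_nt}dt-\int_\R e^{i\mu_nt}d\rho_m(t)$$
vanishes for $n\ge j_m$. Given a group as in the theorem, put
$$V_mx=m\int_0^{1/m}T(t)x\,dt-\int_\R T(t)x\,d\rho_m(t).$$
The last integral has norm at most $M\|x\|/m$, so $V_mx\to x$ for all $x\in X$. Also $V_me_n=a_{mn}e_n$, and hence $a_{mn}\to1$ as $m\to\infty$.

By completeness, $V_m$ maps $X$ into the span of the linearly independent vectors $e_n$, $n<j_m$. Given $n$, choose $m$ with $a_{mn}\ne0$. The coefficient of $e_n$ in $V_mx$, divided by $a_{mn}$, is a bounded functional $e_n^*$ biorthogonal to the family. By density, $V_mx=\sum_na_{mn}e_n^*(x)e_n$ for all $m$, which proves \eqref{sum}.

Finally, a closed invariant subspace containing $x$ contains $V_mx$. Since the eigenvalues are distinct, it also contains each term of this finite sum. \hfill$\Box$
\end{pf}

Theorems~\ref{constr} and~\ref{summ} give the criterion announced in the introduction. We write it out in the basic cases.

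\begin{corollary}\label{cor}
Let $|\mu_1|\le|\mu_2|\le\dots$ and $\omega_0>0$. Consider $C_0$-groups whose generator has a complete family of eigenvectors $e_n$, with eigenvalues $i\mu_n$, which is not a summation basis.
\begin{enumerate}
\item Such a group exists if and only if $\liminf|\mu_n|/\ln n<\infty$.
\item Such a group with $\|T(t)\|=O(e^{\omega_0|t|})$ exists if and only if
$$\sum_n\exp\Bigl(-\frac{\pi|\mu_n|}{2\omega_0}\Bigr)=\infty.$$
\item Such a group with $\|T(t)\|=O(e^{\omega_0|t|/\ln(e+|t|)})$ exists if and only if
$$\liminf_{n\to\infty}\Bigl(|\mu_n|-\frac{2\omega_0}\pi\ln\ln n\Bigr)<+\infty.$$
\item No such group is polynomially bounded.
\end{enumerate}
Existence holds on a Hilbert space, with all the properties in Theorem~\ref{constr}. Non-existence holds on all Banach spaces.
\end{corollary}

\begin{pf}
For $\omega\equiv\omega_0$ we have $U(x)=e^{\pi x/(2\omega_0)}$, $x\ge0$, which gives 2. For a nondecreasing sequence $y_n\ge0$, the series $\sum e^{-\varepsilon y_n}$ converges for all $\varepsilon>0$ if and only if $y_n/\ln n\to\infty$. Every $C_0$-group is exponentially bounded, so 1 follows from 2. In case 3 we have $\Omega(u)=\frac{2\omega_0}\pi\ln\ln u+O(1)$ as $u\to\infty$, and we apply the same fact to $y_n=e^{\pi|\mu_n|/(2\omega_0)}$. In case 4 take $\omega(t)=k\ln(1+t)/t$, for which $\Omega$ is bounded. \hfill$\Box$
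\end{pf}

For the model sequence $\mu_n=\ln n$ of \cite{SM} the critical growth is thus $e^{\pi|t|/2}$. Expansions are always summable if $\omega_0<\pi/2$, and a nonzero vector with zero expansion can occur at $\omega_0=\pi/2$.

\subsection{Infinitesimal operators on $\ell_p(\Delta^k)$}

Fix $1<p<\infty$ and $k\in\mathbb N$. For a sequence $u$ put $\sn{u}_j=\sup_nn^j|\Delta^ju_n|$ when $0\le j<k$, and
$$\sn{u}_k=\sup_{N\ge1}N^{k-1/p}\Bigl(\sum_{n=N}^{2N}|\Delta^ku_n|^p\Bigr)^{1/p}.$$

\begin{thm}\label{exact}
Let $f$ be any real sequence, and let $A$ be multiplication by $if(n)$ on $\ell_p(\Delta^k)$ with maximal domain. Then $A$ generates a $C_0$-group if and only if $\sn{f}_j<\infty$ for $1\le j\le k$. In this case $f(n)=O(\ln n)$ and $\|e^{At}\|=O(1+|t|^k)$.
\end{thm}

\begin{pf}
The Leibniz formula $\Delta^j(uv)_n=\sum_l\binom jl\Delta^lu_n\,\Delta^{j-l}v_{n-l}$ gives
\begin{equation}\label{alg}
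\sn{uv}_j\le\sn u_0\sn v_j+\sn u_j\sn v_0+C\sum_{0<l<j}\sn u_l\sn v_{j-l},\qquad1\le j\le k.
\end{equation}
So the sequences with $\sum_{j=0}^k\sn u_j<\infty$ form, under an equivalent norm, a Banach algebra $\mathcal M$. The right shift is bounded on it.

We first show that $\mathcal M$ is the space of multipliers of $\ell_p(\Delta^k)$, with equivalent norms. This is a discrete analogue of known descriptions of Sobolev multipliers \cite{MS}. Given $c\in\ell_p(\Delta^k)$, let $y_n=\frac1n\sum_{m\le n}|\Delta^kc_m|$. Hardy's inequality gives $\|y\|_{\ell_p}\le\frac p{p-1}\|c\|$, and repeated summation gives
\begin{equation}\label{hardy}
|\Delta^{k-l}c_m|\le n^ly_n,\qquad m\le n,\quad1\le l\le k.
\end{equation}
Let $u\in\mathcal M$. In the Leibniz formula for $\Delta^k(uc)_n$, the term with $l=0$ is at most $\sn u_0|\Delta^kc_n|$, and the terms with $0<l<k$ are at most $C\sn u_ly_n$. For $l=k$,
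$$\sum_{n=N}^{2N}|c_{n-k}\Delta^ku_n|^p\le C\sn u_k^p\,Ny_{2N}^p\le C'\sn u_k^p\sum_{m=2N}^{4N}y_m^p,$$
and we sum over $N=1,2,4,\dots$. Hence $u$ is a multiplier.

Conversely, let $u$ be a multiplier of norm one. The $u_n$ are its eigenvalues, so $\sn u_0\le1$. Take $c_n=\chi(n/N)$, where $N\ge2k$ and $\chi\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac12,2]$. Then $\|uc\|\le CN^{1/p-k}$, and $\Delta^j(uc)=\Delta^ju$ on $[N,2N]$ for $j\le k$. This bounds $\sn u_k$. Applying \eqref{hardy} and H\"older's inequality to $uc$, we also get $|\Delta^ju_N|\le CN^{-j}$ for $j<k$.

Finite sequences are dense in $\ell_p(\Delta^k)$ by Theorem~\ref{old}, and the coordinates are continuous. It follows that $A$ generates a group exactly when the sequences $u^t=e^{itf}$, $|t|\le1$, are bounded in $\mathcal M$. Indeed, a group generated by $A$ must act as multiplication by $u^t$. Conversely, if these multipliers are bounded, they form a $C_0$-group whose generator is a restriction of $A$. It equals $A$, since $\lambda-A$ is injective for $\lambda>0$.

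Put $d=\Delta f$ and $z^t_n=\int_0^te^{-isd_n}ds$. Then $\Delta u^t_n=iu^t_nz^t_nd_n$ for $n\ge2$. Applying $\Delta^{j-1}$ we find, for $1\le j\le k<n$,
\begin{equation}\label{chain}
|\Delta^ju^t_n-iu^t_nz^t_n\Delta^jf(n)|\le Cn^{-j}\sum_{0<l<j}\sn{u^tz^t}_l\sn f_{j-l}.
\end{equation}
Suppose that $\sn f_j<\infty$ for $1\le j\le k$. Then $d\in\mathcal M$, so $z^t$ is bounded in $\mathcal M$ for $|t|\le1$. Induction on $j$ in \eqref{alg} and \eqref{chain} shows that $u^t$ is bounded too.

Suppose, conversely, that $u^t$ is bounded in $\mathcal M$ for $|t|\le1$. Then $|e^{itd_n}-1|=|\Delta u_n^t|\le Cn^{1/p-1}$ for these $t$ and $n\ge2$. Hence $d_n\to0$ and $z^1_n\to1$. Since $e^{-isd_n}=u_n^{-s}u_{n-1}^s$ for $n\ge2$, we also have $z^1\in\mathcal M$. Now \eqref{chain} with $t=1$ gives $\sn f_j<\infty$ by induction on $j$.

Finally, $\sum_{n=N}^{2N}|\Delta f(n)|\le C\sn f_1$, so $f(n)=O(\ln n)$. By \eqref{alg},
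$$\sn{u^{t\pm1}}_j\le\sn{u^t}_j+C\Bigl(1+\sum_{0<l<j}\sn{u^t}_l\Bigr),$$
and induction gives $\sn{u^t}_j=O(1+|t|^j)$. \hfill$\Box$
\end{pf}

This condition is strictly weaker than $f\in\mathcal S_k$, even for $f(n)\to+\infty$. An example is obtained by adding $n^{1/p-k}$ to $\ln n$ at the indices $n=2^m$. By Corollary~\ref{cor}, whenever the $f(n)$ are distinct and $|f(n)|\to\infty$, the eigenvectors in Theorems~\ref{old} and~\ref{exact} do form a summation basis.

\section{Concluding remarks}

The criterion \eqref{B} requires no separation or smoothness of the eigenvalues. Regularity of $\omega$ is used only in Theorem~\ref{constr}, and it cannot simply be omitted there. To see this, let $\omega$ equal $\varepsilon_j\le1/(2t_j)$ on disjoint intervals $[t_j,t_j']$, where $t_j\to\infty$, $t_j'\ge2t_j$ and $\varepsilon_j\ln(t_j'/t_j)\ge1$. Then $\Omega$ is unbounded, and \eqref{B} fails for $\mu_n=\Omega(n)$. However, \eqref{growth} gives $\|T(t)\|\le Me$ for $t_j\le|t|\le2t_j$. By the group law the group is bounded, so the expansions are summable. We do not know the weakest regularity assumption under which Theorem~\ref{constr} remains true.

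In our examples the biorthogonal family is incomplete. We leave open whether \eqref{B} remains necessary for summability when the eigenvectors of both $A$ and $A^*$ are assumed complete.

\end{document}
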